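# A short proof of Griffin's limit theorem for a Lévy insurance risk process approaching ruin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffin found the limit, as the initial reserve tends to infinity, of the path of a Lévy insurance risk process between its last maximum before ruin and ruin itself. His result holds under the Cramér–Lundberg and convolution equivalent conditions, and allows certain unbounded and discontinuous functionals. We give a short proof under the same hypotheses. Fatou's lemma gives one lower bound, valid in both settings without any growth condition. Applied to a complementary functional, it also gives the upper bound, because the classical estimates of the ruin probability leave no room for further mass.

## 1. Introduction

In the general Lévy insurance risk model, the excess of claims over premiums is a nonconstant Lévy process $X$, with $X_0=0$ and $X_t\to-\infty$ a.s. Write $\Pi_X$ for its Lévy measure, and put
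$$
\overline X_t=\sup_{s\le t}X_s,\qquad \tau(u)=\inf\{t:X_t>u\},\qquad \psi(u)=P(\tau(u)<\infty).
$$
A company with initial reserve $u$ is ruined at time $\tau(u)$. We study $P^{(u)}=P(\,\cdot\mid\tau(u)<\infty)$ as $u\to\infty$. For some $\alpha>0$, we assume either the Cramér–Lundberg condition
$$
Ee^{\alpha X_1}=1,\qquad EX_1e^{\alpha X_1}<\infty, \tag{1.1}
$$
or the convolution equivalent condition
$$
Ee^{\alpha X_1}<1,\qquad X_1^+\in\mathcal S^{(\alpha)}. \tag{1.2}
$$
The class $\mathcal S^{(\alpha)}$ is recalled in Section 7. As usual, compound Poisson processes that live on a lattice are excluded.

The asymptotics of $\psi$ were found by Bertoin and Doney [4] under (1.1), and by Klüppelberg, Kyprianou and Maller [12] under (1.2). Limit laws for the overshoot and undershoots under (1.2) are given in [12], Doney and Kyprianou [6] and Griffin and Maller [9]. Their counterparts under (1.1) are in Griffin, Maller and van Schaik [10]. For paths in the Cramér setting, Asmussen [1] treated the last ladder segment of a random walk, and Barczy and Bertoin [2] described a Lévy process as seen from the time of ruin. Griffin [8] proved that a single formula gives the limit of the final segment of the path under both (1.1) and (1.2). His result is Theorems 3.1 and 3.2 below.

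The proof in [8] reduces the problem to the convergence of the integral of a function $h$ against shifted renewal measures. This function may be unbounded near $0$, and its tail must also be controlled. Under (1.1), the argument uses an Esscher transform, the key renewal theorem, a check of direct Riemann integrability and a separate estimate near $0$. Under (1.2), it splits a convolution into three ranges. In both cases the limiting probability of creeping is taken from earlier work.

Here we prove only a lower bound for this integral, and for that no control of $h$ is needed. To see why this is enough under (1.1), let $W=e^{\alpha(X_{\tau(u)}-u)}$. The functionals $F$ in question satisfy $0\le F\le CW$. Optional stopping and Cramér's estimate show that the lower bound is attained for $W$. It must then be attained for both $F$ and $CW-F$. Under (1.2) the constant $1$ plays the part of $W$, once the mass that escapes to infinity is counted, and this count is again only a lower bound.

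Apart from textbook fluctuation theory, we use only the two estimates of $\psi$, both of which are also inputs to [8]. No result of [8] is assumed, nor any limit theorem for overshoots, undershoots or creeping. We also identify the terminal value of an excursion by counting jumps. This replaces the route in [8] through an entrance law, Vigon's identity and an approximation of compound Poisson processes.

Several ingredients are borrowed. The measure $\overline n$ and the exact formula at a fixed level come from [8], and our derivation of that formula uses the same two compensation formulas. Applying Fatou's lemma to a function and its complement is the device behind Pratt's lemma [14]. The inequality we use for creeping is the basic inequality for Kingman's $p$-functions [11]. The two modes of ruin under (1.2), and their masses, appear in [12] and in Theorems 10 and 11 of [6].

Section 2 fixes notation and states the exact formula, and Section 3 states the results. The exact formula and the lower bound are proved in Sections 4 and 5. Sections 6 and 7 deduce the two theorems. Section 8, which is not needed for them, recovers the explicit limits of [8].

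## 2. Ladder variables and the excursion measure

We follow the conventions of [8]; for background see [3], Chapters IV and VI, and [13], Chapter 6. In the *regular case*, where $0$ is regular for $(0,\infty)$, let $L$ be the continuous local time of $\overline X-X$ at $0$. In the *irregular case* the times of strict new maxima are discrete, and $dL$ places i.i.d. exponential masses, independent of $X$, at these times and at $0$. In both cases we normalize by
$$
E\int_{[0,\infty)}e^{-s}\,dL_s=1. \tag{2.1}
$$

Let $L^{-1}$ be the right continuous inverse of $L$, and let $H_t=\overline X_{L^{-1}_t}$ for $t<L_\infty$. Then $(L^{-1},H)$ is a bivariate subordinator killed at some rate $q>0$. Its drifts $\mathrm d_{L^{-1}}$ and $\mathrm d_H$ vanish in the irregular case. In the regular case $H$ is strictly increasing. Write $\Pi_H$ for the Lévy measure of $H$ and $\overline\Pi_H$ for its tail, and set
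$$
\kappa(\lambda)=q+\mathrm d_H\lambda+\int(1-e^{-\lambda x})\,\Pi_H(dx),
$$
$$
V(dr,dz)=\int_0^\infty P(L_t^{-1}\in dr,\ H_t\in dz,\ t<L_\infty)\,dt .
$$
The second marginal $V(dz)$ satisfies
$$
qV(dz)=P(\overline X_\infty\in dz),\qquad \int e^{-\lambda z}V(dz)=\frac1{\kappa(\lambda)}\quad\text{if }\kappa(\lambda)>0. \tag{2.2}
$$
In particular $\psi(u)=qV((u,\infty))$. Also $\kappa/q$, $\mathrm d_H/q$ and $\Pi_H/q$ are determined by the law of $\overline X_\infty$. The estimates of $\psi$ quoted later therefore do not depend on the convention for $L$.

Let $p(u)=P(\tau(u)<\infty,\ X_{\tau(u)}=u)$ be the probability of creeping over $u$. By Theorems III.5 and VI.19 of [3],
$$
p(z)\,dz=\mathrm d_HV(dz)\quad\text{and}\quad p(0+)=1\qquad\text{if }\mathrm d_H>0. \tag{2.3}
$$

For a càdlàg path $\epsilon$, let $\zeta=\zeta(\epsilon)\in[0,\infty]$ be the first time from which it is constant. Its terminal value is $J=J(\epsilon)=\epsilon(\zeta)$, with $J=-\infty$ if $\zeta=\infty$. We set $\epsilon(0-)=0$. Let $\overline{\mathcal E}$ be the set of paths with $\epsilon(t)\le0$ for $t<\zeta$, with the Skorohod topology. It contains the constant path $\mathbf x$ with value $x$.

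The excursion intervals are the nonempty intervals $(a,b)=(L^{-1}_{t-},L^{-1}_t)$. The excursion on $(a,b)$ is the path $X_{(a+\cdot)\wedge b}-\overline X_a$. Indexed by local time, the excursions form a Poisson point process, stopped at its first point of infinite length; see Greenwood and Pitman [7]. Let $n$ be its characteristic measure, let $\tilde n$ be the image of $\Pi_X|_{(0,\infty)}$ under $x\mapsto\mathbf x$, and put
$$
\overline n=n+\mathrm d_{L^{-1}}\tilde n .
$$

For $s\in(0,\infty)$, let $g(s)=a$ if $(a,s)$ is an excursion interval, and $g(s)=s$ if no excursion interval ends at $s$. Define
$$
\xi_s(t)=X_{(g(s)+t)\wedge s}-\overline X_{s-},\qquad t\ge0 .
$$
On $\{\tau(u)<\infty\}$, the undershoot of the maximum and the final segment of the path are
$$
U_u=u-\overline X_{\tau(u)-},\qquad Y_u=\xi_{\tau(u)} .
$$
The overshoot is $X_{\tau(u)}-u=J(Y_u)-U_u$. The time $g(\tau(u))$ is written $G_{\tau(u)-}$ in [8].

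**Proposition 2.1.** *(i) On $(0,\infty)$, we have $\overline n(J\in dx)=\Pi_H(dx)$.*

*(ii) Let $F\ge0$ be product measurable on $[0,\infty)\times\overline{\mathcal E}$, and put*
$$
h(y)=\int F(y,\epsilon)\,1\{J(\epsilon)>y\}\,\overline n(d\epsilon).
$$
*Then, for $u>0$,*
$$
E[F(U_u,Y_u);\ \tau(u)<\infty]=\int_{[0,u]}h(u-z)\,V(dz)+p(u)F(0,\mathbf 0). \tag{2.4}
$$

## 3. Statement of results and a common lower bound

Let $Q^{(u)}$ be the law of $(U_u,Y_u)$ under $P^{(u)}$. We write $QF$ for $\int F\,dQ$ and $|Q|$ for the total mass of $Q$. Define $Q^{(\infty)}$ by
$$
Q^{(\infty)}F=\frac\alpha q\left[\int_0^\infty e^{\alpha y}\,dy\int F(y,\epsilon)\,1\{J(\epsilon)>y\}\,\overline n(d\epsilon)+\mathrm d_HF(0,\mathbf 0)\right]. \tag{3.1}
$$
By (2.4) and (3.1), all these measures are carried by
$$
S=\{(y,\epsilon):0\le y<J(\epsilon)\}\cup\{(0,\mathbf 0)\}.
$$

Call a product measurable function $F:[0,\infty)\times\overline{\mathcal E}\to\mathbb R$ *admissible* if, for Lebesgue-a.e. $y$, the function $F(\cdot,\epsilon)$ is continuous at $y$ for $\overline n$-a.e. $\epsilon$. No continuity in $\epsilon$ is required. Linear combinations, products and minima of two admissible functions are admissible. The growth condition is that, for some constant $C>0$,
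$$
0\le F(y,\epsilon)\le Ce^{\alpha(J(\epsilon)-y)}\qquad\text{whenever }J(\epsilon)>y. \tag{3.2}
$$
After increasing $C$, we may assume that (3.2) holds on all of $S$.

The next two statements are Theorems 3.1 and 3.2 of [8]. Limits are taken as $u\to\infty$ unless stated otherwise.

**Theorem 3.1.** *Assume (1.1). If $F\ge0$ is admissible and satisfies (3.2), then*
$$
E^{(u)}F(U_u,Y_u)\to Q^{(\infty)}F<\infty. \tag{3.3}
$$
*In particular, $Q^{(u)}\to Q^{(\infty)}$ weakly.*

**Theorem 3.2.** *Assume (1.2). If $F\ge0$ is admissible, satisfies (3.2), and*
$$
\eta_K:=\sup\{F(y,\epsilon):K<y<J(\epsilon)\}\to0\qquad\text{as }K\to\infty, \tag{3.4}
$$
*then (3.3) holds. In particular, $Q^{(u)}\to Q^{(\infty)}$ vaguely.*

Both rest on the following one-sided statement.

**Proposition 3.1.** *Suppose that $\psi>0$ and*
$$
\frac{\psi(u-y)}{\psi(u)}\to e^{\alpha y}\qquad\text{for every }y\in\mathbb R. \tag{3.5}
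$$
*Then every admissible $F$ that is nonnegative on $S$ satisfies*
$$
\liminf Q^{(u)}F\ge Q^{(\infty)}F .
$$

The limit (3.1) is explicit for the usual variables of risk theory. Let $\widehat V(dt,dz)$ be the bivariate renewal measure of the weakly ascending ladder process of $-X$, with local time normalized as in (2.1). The following combines Theorems 3.3 and 3.4 of [8].

**Corollary 3.1.** *Let $f:[0,\infty)^4\to[0,\infty)$ be Borel and jointly continuous in its first three variables, with $e^{-\alpha x}f(y,x,v,t)$ bounded. Assume either (1.1), or (1.2) together with $\sup_{x>0,\,v\ge y,\,t\ge0}f(y,x,v,t)\to0$ as $y\to\infty$. Then*
$$
\begin{aligned}
&E^{(u)}f\bigl(U_u,\ X_{\tau(u)}-u,\ u-X_{\tau(u)-},\ \tau(u)-g(\tau(u))\bigr)\\
&\quad\to\frac\alpha q\left[\int_0^\infty e^{\alpha y}dy\int\widehat V(dt,dz)\int_{x>0}f(y,x,y+z,t)\,\Pi_X(y+z+dx)+\mathrm d_Hf(0,0,0,0)\right].
\end{aligned}
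$$

## 4. Proof of Proposition 2.1

Let $\mathcal R$ be the countable set of times in $(0,\infty)$ at which an excursion interval ends or $\overline X$ jumps.

**Lemma 4.1.** *For measurable $\phi\ge0$,*
$$
E\sum_{s\in\mathcal R}\phi(g(s),\overline X_{s-},\xi_s)=\int V(dr,dz)\int_{\{\zeta<\infty\}}\phi(r,z,\epsilon)\,\overline n(d\epsilon). \tag{4.1}
$$

*Proof.* First sum over the right endpoints $s=L_t^{-1}$ of excursion intervals. For these, $g(s)=L^{-1}_{t-}$, $\overline X_{s-}=H_{t-}$, and $\xi_s$ is the excursion at local time $t$. (In the regular case the second equality holds because, by the strong Markov property, no excursion interval begins at a jump time of $\overline X$.) The compensation formula for the excursions gives the right side of (4.1) with $n$ in place of $\overline n$. This settles the irregular case, where every jump of $\overline X$ ends an excursion interval and $\overline n=n$.

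In the regular case, the excursion intervals are the gaps in the closure $Z$ of $\{s:X_s=\overline X_s\}$. Deleting $0$ and their right endpoints from $Z$ leaves
$$
A=\bigl\{s>0:\ s=\sup\{r<s:X_r=\overline X_r\}\bigr\}.
$$
This set is predictable, since the supremum is adapted and left continuous in $s$. By [3], Corollary IV.6 and Theorem IV.8, we have $1_A(s)\,ds=1_Z(s)\,ds=\mathrm d_{L^{-1}}\,dL_s$.

For $s\in A$ we have $g(s)=s$ and $X_{s-}=\overline X_{s-}$. So the remaining points of $\mathcal R$ are the $s\in A$ with $\Delta X_s>0$, and there $\xi_s$ is the constant path with value $\Delta X_s$. By the compensation formula for the jumps of $X$, they contribute
$$
\mathrm d_{L^{-1}}\,E\int_0^\infty dL_s\int_{(0,\infty)}\phi(s,\overline X_s,\mathbf x)\,\Pi_X(dx).
$$
After the substitution $s=L^{-1}_t$, this is the right side of (4.1) with $\mathrm d_{L^{-1}}\tilde n$ in place of $\overline n$. ∎

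*Proof of Proposition 2.1.* (i) Let $B\subset(0,\infty)$ be Borel. The processes $H$ and $\overline X$ have the same number of jumps with size in $B$. For $H$, the expected number is $\Pi_H(B)/q$. For $\overline X$ it is $\overline n(J\in B)/q$, by (4.1), since $\Delta\overline X_s=J(\xi_s)^+$ and $V$ has mass $1/q$.

(ii) We have $\tau(u)=s$ and $X_s>u$ exactly when $\overline X_{s-}\le u<\overline X_s$. Hence (4.1), with
$$
\phi(r,z,\epsilon)=F(u-z,\epsilon)\,1\{0\le u-z<J(\epsilon)\},
$$
shows that the event $\{X_{\tau(u)}>u\}$ contributes the integral in (2.4).

It remains to show that $(U_u,Y_u)=(0,\mathbf 0)$ a.s. on $\{X_{\tau(u)}=u\}$. In the irregular case this event is null, by the strong Markov property at $\tau(u)$. In the regular case $V(dz)$ has no atoms, because $H$ is strictly increasing. So (4.1) gives
$$
P(\tau(u)\in\mathcal R,\ X_{\tau(u)}=u)\le\int_{\{\zeta<\infty\}}V(\{u-J(\epsilon)\})\,\overline n(d\epsilon)=0 .
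$$
If $\tau(u)$ is finite and not in $\mathcal R$, then $g(\tau(u))=\tau(u)$ and $\overline X_{\tau(u)-}=X_{\tau(u)}=u$, as required. ∎

## 5. Proof of Proposition 3.1

Replacing $F$ by $F^+$, we may assume $F\ge0$ everywhere. Let $\mu_u$ be the image of $V|_{[0,u]}/\psi(u)$ under $z\mapsto u-z$, and let $\mu(dy)=(\alpha/q)e^{\alpha y}dy$ on $[0,\infty)$. Then
$$
Q^{(u)}F=\int h\,d\mu_u+\frac{p(u)}{\psi(u)}F(0,\mathbf 0),\qquad Q^{(\infty)}F=\int h\,d\mu+\frac{\alpha\mathrm d_H}{q}F(0,\mathbf 0). \tag{5.1}
$$
We compare the terms separately.

By (2.2) and (3.5), for $y>0$,
$$
\mu_u([0,y))=\frac{\psi(u-y)-\psi(u)}{q\psi(u)}\to\frac{e^{\alpha y}-1}{q}=\mu([0,y)). \tag{5.2}
$$
An open set $O\subset(0,\infty)$ is a countable disjoint union of intervals $[a,b)$, so $\liminf\mu_u(O)\ge\mu(O)$.

The function $y\mapsto1\{J(\epsilon)>y\}$ is lower semicontinuous. By admissibility and Fatou's lemma, $h$ is therefore lower semicontinuous at a.e. $y$. Thus each set $\{h>t\}$ differs from its interior by a $\mu$-null set, and
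$$
\liminf\int h\,d\mu_u\ge\int_0^\infty\liminf\mu_u(h>t)\,dt\ge\int_0^\infty\mu(h>t)\,dt=\int h\,d\mu .
$$

For the second term we may assume $\mathrm d_H>0$. The strong Markov property at $\tau(u-y)$ gives $p(u)\ge p(u-y)p(y)$ for $0<y<u$. Averaging over $y\in(0,\delta)$ and using (2.3), we get
$$
\frac{p(u)}{\psi(u)}\ge\mathrm d_H\,\frac{\mu_u([0,\delta))}{\delta}\,\inf_{0<y<\delta}p(y).
$$
Let $u\to\infty$ and then $\delta\downarrow0$. By (5.2) and $p(0+)=1$, we obtain $\liminf p(u)/\psi(u)\ge\alpha\mathrm d_H/q$. ∎

## 6. Proof under the Cramér–Lundberg condition

We use Cramér's estimate, due for Lévy processes to Bertoin and Doney [4]; see also [13], Theorem 7.6, and for the present form [10], Section 4. Under (1.1),
$$
e^{\alpha u}\psi(u)\to\frac q{\alpha m},\qquad\text{where}\quad m=\mathrm d_H+\int xe^{\alpha x}\,\Pi_H(dx)\in(0,\infty). \tag{6.1}
$$
In particular (3.5) holds.

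*Proof of Theorem 3.1.* Let $W(y,\epsilon)=e^{\alpha(J(\epsilon)-y)}$, which is admissible. By (3.1) and Proposition 2.1(i),
$$
Q^{(\infty)}W=\frac\alpha q\left[\int_0^\infty dy\int_{(y,\infty)}e^{\alpha x}\,\Pi_H(dx)+\mathrm d_H\right]=\frac{\alpha m}q .
$$
The process $e^{\alpha X_t}$ is a positive martingale with mean $1$. Optional stopping and (6.1) give
$$
Q^{(u)}W=\frac{E[e^{\alpha X_{\tau(u)}};\ \tau(u)<\infty]}{e^{\alpha u}\psi(u)}\le\frac1{e^{\alpha u}\psi(u)}\to Q^{(\infty)}W .
$$
On $S$ we have $0\le F\le CW$, so $Q^{(\infty)}F<\infty$ and Proposition 3.1 applies to $CW-F$. Hence
$$
\limsup Q^{(u)}F\le CQ^{(\infty)}W-\liminf Q^{(u)}(CW-F)\le Q^{(\infty)}F .
$$
Proposition 3.1 applied to $F$ completes the proof of (3.3). Every bounded continuous $F\ge0$ satisfies the hypotheses, so weak convergence follows. ∎

## 7. Proof under the convolution equivalent condition

A law $G$ on $[0,\infty)$ with positive tail $\overline G$ is in $\mathcal S^{(\alpha)}$ if $\overline G(u-y)/\overline G(u)\to e^{\alpha y}$ for every $y$ and $\overline{G*G}(u)/\overline G(u)$ has a finite limit. We use this condition only through the ruin estimate of Klüppelberg, Kyprianou and Maller [12], Theorem 4.1 and Proposition 5.1. It states that, under (1.2), relation (3.5) holds and
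$$
\rho:=\kappa(-\alpha)>0,\qquad \frac{\overline\Pi_H(u)}{\psi(u)}\to\frac{\rho^2}q . \tag{7.1}
$$
The tail hypothesis in [12] is placed on $\Pi_H$. It passes from $X_1^+$ to $\Pi_X$ by Watanabe [15], and from $\Pi_X$ to $\Pi_H$ by Proposition 5.3 of [12], whose proof is corrected in Doney and Griffin [5], Theorem 1.2.

By (3.1) and Proposition 2.1(i),
$$
|Q^{(\infty)}|=\frac1q\left[\int(e^{\alpha x}-1)\,\Pi_H(dx)+\alpha\mathrm d_H\right]=1-\frac\rho q . \tag{7.2}
$$
In particular the integral is finite. Fatou's lemma locates the missing mass.

**Lemma 7.1.** *Under (1.2), $\liminf P^{(u)}(U_u>K)\ge1-|Q^{(\infty)}|$ for every $K>0$.*

*Proof.* By Proposition 2.1,
$$
P^{(u)}(U_u>K)=\int_{[0,u-K)}\frac{\overline\Pi_H(u-z)}{\psi(u)}\,V(dz).
$$
The integrand tends to $\rho^2e^{\alpha z}/q$, by (7.1) and (3.5). By Fatou's lemma and (2.2), the lower limit is at least $\rho/q$. ∎

*Proof of Theorem 3.2.* Let $R>C$ and $F_R=F\wedge R$. Take $K>0$ so large that $\eta_K\le C$. On $S$,
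$$
R-F_R\ge(R-F_R)1\{y\le K\}+(R-\eta_K)1\{y>K\}.
$$
Integrate against the probability measure $Q^{(u)}$. Apply Proposition 3.1 to the first term on the right and Lemma 7.1 to the second, to get
$$
R-\limsup Q^{(u)}F_R\ge Q^{(\infty)}\bigl[(R-F_R)1\{y\le K\}\bigr]+(R-\eta_K)\bigl(1-|Q^{(\infty)}|\bigr).
$$
As $K\to\infty$ the right side tends to $R-Q^{(\infty)}F_R$. Therefore
$$
\limsup Q^{(u)}F_R\le Q^{(\infty)}F_R\le Q^{(\infty)}F. \tag{7.3}
$$

To remove the truncation, fix one $K$ with $\eta_K\le C$. On $S$, the function $F-F_R$ vanishes at $(0,\mathbf 0)$ and for $y>K$. Elsewhere on $S$ it is at most $(Ce^{\alpha J}-R)^+$. So (5.1) and Proposition 2.1(i) give
$$
Q^{(u)}(F-F_R)\le\mu_u([0,K])\int(Ce^{\alpha x}-R)^+\,\Pi_H(dx).
$$
The first factor stays bounded as $u\to\infty$, by (5.2). The integrand is at most $C(e^{\alpha x}-1)$, so by (7.2) the integral is finite and tends to $0$ as $R\to\infty$. With (7.3), this shows that $\limsup Q^{(u)}F$ is finite and at most $Q^{(\infty)}F$. Proposition 3.1 applied to $F$ now gives (3.3). Every continuous $F\ge0$ with compact support satisfies the hypotheses, so vague convergence follows. ∎

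**Remark 7.1.** Theorem 3.2 remains true if (1.2) is replaced by the hypothesis of Proposition 3.1. Indeed, that proposition with $F=1$ gives $|Q^{(\infty)}|\le1$, so (7.2) holds with $\rho\ge0$. Only Lemma 7.1 needs another proof.

Let $O_u=X_{\tau(u)}-u$. Under $P^{(u)}$, the variable $\overline X_\infty-u$ is the sum of $O_u$ and an independent variable with law $qV$. By (3.5), it converges in distribution to the exponential law of rate $\alpha$. Thus, by (2.2) and (3.1), for $\lambda>0$,
$$
E^{(u)}e^{-\lambda O_u}\to\frac{\alpha\kappa(\lambda)}{q(\alpha+\lambda)}=Q^{(\infty)}\bigl[e^{-\lambda(J-y)}\bigr]+\frac\rho q\cdot\frac\alpha{\alpha+\lambda}.
$$
So $O_u$ has a limit law that dominates $\rho/q$ times this exponential law. Consequently $\liminf P^{(u)}(O_u>K)\ge(\rho/q)e^{-\alpha K}$. If $O_{u-K}>K$, then $\tau(u)=\tau(u-K)$ and $U_u\ge K$. Hence
$$
\liminf P^{(u)}(U_u\ge K)\ge\liminf\frac{\psi(u-K)}{\psi(u)}P^{(u-K)}(O_{u-K}>K)\ge\frac\rho q .
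$$
Since $K$ is arbitrary, the conclusion of Lemma 7.1 follows.

## 8. Proof of Corollary 3.1

We need Proposition 4.3 of [8]. The proof below follows the duality argument of Doney and Kyprianou [6] for the quintuple law, and includes compound Poisson processes.

**Lemma 8.1.** *For $t\ge0$, $z\ge0$ and $x>0$,*
$$
\overline n(\zeta\in dt,\ -\epsilon(\zeta-)\in dz,\ J\in dx)=\widehat V(dt,dz)\,\Pi_X(z+dx).
$$

*Proof.* For Borel $k\ge0$, we compute
$$
\Sigma=E\sum_{s:\,\Delta\overline X_s>0}e^{-s}\,k\bigl(s-g(s),\ \overline X_{s-}-X_{s-},\ \Delta\overline X_s\bigr)
$$
in two ways. By (4.1) and the normalization (2.1),
$$
\Sigma=\int_{\{J>0\}}e^{-\zeta}\,k(\zeta,-\epsilon(\zeta-),J)\,\overline n(d\epsilon).
$$

Next let $\gamma_s=\int_0^s1\{\overline X_r<\overline X_{s-}\}\,dr$, the first time at which $\overline X$ reaches $\overline X_{s-}$. This process is adapted and left continuous. At a jump time $s$ of $\overline X$ we have $g(s)=\gamma_s$. This holds by construction in the irregular case, and because $H$ is strictly increasing in the regular case. Let $\sigma$ be an independent exponential time of rate $1$, and put $D=\overline X_\sigma-X_\sigma$. The compensation formula for the jumps of $X$ gives
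$$
\Sigma=E\int_{x>0}k(\sigma-\gamma_\sigma,D,x)\,\Pi_X(D+dx).
$$

By time reversal ([3], Lemma II.2), the pair $(\sigma-\gamma_\sigma,D)$ has the joint law of the last time and the value of the supremum of $-X$ on $[0,\sigma]$. That law is $e^{-t}\widehat V(dt,dz)$, by [3], Chapter VI, equation (1), and our normalization. Comparing the two expressions for $\Sigma$ proves the lemma. ∎

*Proof of Corollary 3.1.* Put
$$
F(y,\epsilon)=f\bigl(y,\ (J(\epsilon)-y)^+,\ y-\epsilon(\zeta-),\ \zeta\bigr)
$$
if $\zeta<\infty$, and $F=0$ otherwise. This function is continuous in $y$ and satisfies (3.2). Under the additional assumption on $f$ it also satisfies (3.4). The expectation in the corollary is $Q^{(u)}F$. It converges to $Q^{(\infty)}F$ by Theorem 3.1 or 3.2, and Lemma 8.1 turns (3.1) into the stated limit. ∎
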